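\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathbb T}

\title{A second order accurate lattice scheme for the BGK equation,\\ with an error estimate uniform in the Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fully discrete scheme for the nonlinear BGK equation in three space and three velocity dimensions. For well prepared data, we prove that its error is of second order in the time step, with a constant independent of the Knudsen number $\ve\in[0,1]$. The solution need not be close to a global equilibrium. Transport is an exact shift on a lattice, and collisions are treated by a modified Crank--Nicolson rule for the logarithm with a singular regularization. For all step sizes the scheme is uniquely solvable, positive and conservative, and satisfies the $H$-theorem. The regularization is chosen so that the chain rule for the relative entropy survives as an inequality without remainder. This removes both the stiffness and the large velocities from the error analysis, which consists of a corrected consistency estimate, a rough error estimate and a refined one. The uniform regularity of the exact solution is also proved, on a time interval independent of $\ve$. On the standard 27-velocity lattice the same algorithm is a lattice Boltzmann method. We prove that it converges at second order to smooth incompressible Navier--Stokes flows, uniformly in the viscosity and including the Euler case.

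\bigskip
\noindent{\bf Key words and phrases}: BGK equation, asymptotic preserving scheme, uniform accuracy, positivity preserving, relative entropy, lattice Boltzmann method

\noindent{\bf AMS subject classification}: 35Q20, 65M12, 65M15, 76M28, 76P05
\end{abstract}

\section{Introduction}

The Bhatnagar--Gross--Krook (BGK) model of a rarefied monatomic gas is
\begin{equation}\label{bgk}
DF:=\partial_tF+v\cdot\nabla_xF=\frac1\ve\big(\cM(U)-F\big),\qquad U=\int_{\mathbb R^3}F\varphi\,dv,\qquad \varphi=(1,v,|v|^2).
\end{equation}
Here $x\in\T^3=\mathbb R^3/\mathbb Z^3$, $v\in\mathbb R^3$, and $\ve$ is the Knudsen number. The vector $U$ belongs to the open convex set $\mathcal O$ of moments with positive density and temperature, and $\cM(U)=e^{\alpha(U)\cdot\varphi}$ is the Maxwellian with these moments. Solutions stay positive, conserve mass, momentum and energy, and obey the entropy law
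\[
\frac{d}{dt}\iint F\ln F\,dv\,dx=-\frac1\ve\iint\big(\cM(U)-F\big)\ln\frac{\cM(U)}{F}\,dv\,dx\le0 .
\]
At $\ve=0$, equation \eqref{bgk} is understood as the compressible Euler system: $F=\cM(U)$ and $\int\varphi\,DF\,dv=0$.

Asymptotic preserving schemes are designed to compute all these regimes on one mesh; see \cite{CP} and the survey \cite{Jin22}. Second order schemes of this kind that preserve positivity were constructed in \cite{HSZ,HS19}. Consistency at $\ve=1$ and at $\ve=0$ does not, however, bound the error in between, and order reduction is common. For instance, Strang splitting with exact relaxation drops to first order when the relaxation is stiff \cite{Jin95}. Error bounds uniform in $\ve$ are known for linear transport \cite{GJL} and for a first order scheme for $2\times2$ relaxation systems \cite{FR}. Hu and Shu \cite{HS21} proved uniform accuracy of optimal order for linear relaxation systems, and observed it numerically for nonlinear kinetic equations. For nonlinear BGK models, the error estimates of \cite{RSY,BCRY} degenerate as $\ve\to0$. To our knowledge, it has remained open whether a scheme for \eqref{bgk} can be proved second order accurate uniformly in $\ve$.

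A parallel question concerns the lattice Boltzmann method. Junk and Yang \cite{JY} proved its convergence to the incompressible Navier--Stokes equations for a fixed positive viscosity. Entropic versions \cite{KFO} were introduced to stabilize computations at small viscosity, but we know of no error estimate for a lattice Boltzmann method that is uniform in the viscosity.

We answer both questions with one scheme. Its design comes from the work of Liu, Wang, Wise, Yue and Zhou \cite{LWWYZ} on the Poisson--Nernst--Planck system. They approximate the logarithm by a difference quotient of the entropy, which gives dissipation. They then add a second order term that is singular at zero, which gives positivity. We use a rule of this type in the collision step. The other components are classical: the trapezoidal rule along lattice characteristics (see \cite{Dellar}) and discrete Maxwellians \cite{Mieussens}.

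The convergence proof also follows the plan of \cite{LWWYZ}, whose first step goes back to Strang \cite{Strang}: correct the exact solution, derive a rough pointwise bound, and use it in a refined estimate. That paper relies on a positive lower bound for the solution, which a distribution on $\mathbb R^3$ does not have. We therefore measure the error by the relative entropy \cite{Dafermos}, taken with respect to the kinetic solution itself, as Tabary \cite{Tabary} does for the homogeneous Landau equation. The main new ingredient is Lemma~\ref{lem:mean}. It gives a regularization for which the discrete chain rule for the relative entropy has no remainder, however large the relative error is.

Section~\ref{sec:scheme} defines the scheme, and Section~\ref{sec:pos} establishes its solvability, positivity and entropy stability. The two uniform error estimates are stated and proved in Section~\ref{sec:conv}. Section~\ref{sec:concl} describes what is left open. The supporting results are proved in the appendices.

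\section{The second order accurate numerical scheme}\label{sec:scheme}

\subsection{The lattice discretization}

Let $1/h\in\mathbb N$, $\tau>0$, $t_n=n\tau$ and $\T_h=h\mathbb Z^3/\mathbb Z^3$. We take a finite set of velocities $\cV\subset(h/\tau)\mathbb Z^3$, so that $x\mapsto x+\tau v$ permutes $\T_h$ for each $v\in\cV$. We also fix weights $w_v>0$, a parameter $\kappa\ge0$, and a vector $\varphi(v)$ of collision invariants. The components of $\varphi$ are linearly independent on $\cV$ and include the constant $1$. An \emph{equilibrium} is a function $e^{\alpha\cdot\varphi}$ on $\cV$. Two choices will be used.

\begin{itemize}
\item[(K)] \emph{The kinetic lattice.} With $\Delta v=h/\tau$ and $L\ge\Delta v$,
\[
\cV=\{v\in\Delta v\,\mathbb Z^3:|v|\le L\},\qquad w_v=\Delta v^3,\qquad\varphi=(1,v,|v|^2),\qquad\kappa=\ve/\tau .
\]
\item[(L)] \emph{The 27-velocity lattice.} Here $\tau=h^2$ and $v=\xi/h$ with $\xi\in\{0,\pm1\}^3$. The weight is the product over the three coordinates of $2/3$ if $\xi_i=0$ and $1/6$ if $\xi_i=\pm1$. We take $\varphi=(1,\xi)$ and $\kappa=3\nu$, where $\nu\ge0$ is the viscosity.
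\end{itemize}
We write
\[
\av{q}=\sum_{v\in\cV}w_vq(v),\qquad \|z\|_h^2=h^3\sum_{x\in\T_h}|z(x)|^2,\qquad R(a|A)=a\ln\frac aA-a+A .
\]
Recall that $(\sqrt a-\sqrt A)^2\le R(a|A)\le(a-A)^2/A$. Together with the bound $|a-A|\le2\sqrt A\,|\sqrt a-\sqrt A|+(\sqrt a-\sqrt A)^2$ and the Cauchy--Schwarz inequality, this gives a weighted Pinsker inequality.

\begin{lem}\label{lem:pinsker}
Let $f,F>0$ and $\varpi\ge0$ be functions on $\cV$, and let $H=\av{R(f|F)}$. Then
\[
\av{\varpi|f-F|}\le2\av{\varpi^2F}^{1/2}H^{1/2}+H\max_{\cV}\varpi .
\]
\end{lem}

\subsection{The proposed second order numerical scheme}

Define an odd function $\lambda$ and a mean $\Lambda$ of two positive numbers by
\begin{equation}\label{mean}
\lambda(s)=\frac12\int_0^s(1-|t|)_+\,dt,\qquad \Lambda(a,b)=b\,e^{-\lambda(s)},\quad s=\ln\frac ba .
\end{equation}
Thus $\ln\Lambda(a,b)=\frac12(\ln a+\ln b)+\frac14s|s|$ if $|s|\le1$, and $\ln\Lambda(a,b)=\ln b\mp\frac14$ if $\pm s\ge1$.

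Given the pre-collision state $f^n_->0$, find at each $x\in\T_h$ a post-collision state $f^n_+>0$ and an equilibrium $g^n$ such that
\begin{gather}
\kappa\,(f^n_+-f^n_-)=g^n-f^n,\qquad f^n:=\Lambda(f^n_-,f^n_+),\label{coll}\\
\av{(f^n_+-f^n_-)\varphi}=0.\label{cons}
\end{gather}
Then set
\begin{equation}\label{stream}
f_-^{n+1}(x+\tau v,v)=f^n_+(x,v).
\end{equation}
The numerical distribution at time $t_n$ is $f^n$, and the numerical moments are $U^n=\av{f^n_\pm\varphi}$. If $\Lambda$ were the arithmetic mean, \eqref{coll} would be the usual lattice Boltzmann update $f_+=f_-+(\kappa+\frac12)^{-1}(g-f_-)$. That update can lose positivity when $\kappa<\frac12$.

\section{Positivity-preserving analysis and entropy stability estimate}\label{sec:pos}

The following properties of $\Lambda$ are proved in Appendix~\ref{app:mean}.

\begin{lem}\label{lem:mean}
\begin{enumerate}
\item $\Lambda$ is of class $C^1$, $\Lambda(a,a)=a$, and
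\[
e^{-1/4}b\le\Lambda(a,b)\le e^{1/4}b,\qquad0\le\partial_a\Lambda\le2,\qquad\tfrac13\le\partial_b\Lambda\le2 .
\]
\item Let $a,b,A,B>0$ with $|\ln(B/A)|\le\frac1{10}$, and let $r=\Lambda(a,b)/\Lambda(A,B)$. Then
\begin{equation}\label{chain}
R(b|B)-R(a|A)\le(b-a)\ln r-(B-A)(r-1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:solv}
For every $\kappa\ge0$ and every $f^n_->0$, the system \eqref{coll}--\eqref{cons} has a unique solution $(f^n_+,g^n)$ with $f^n_+>0$.
\end{thm}

\begin{proof}
Fix $x$ and write $a_v=f^n_-(x,v)$. By Lemma~\ref{lem:mean}, the map $b\mapsto\Lambda(a_v,b)+\kappa(b-a_v)$ is an increasing bijection from $(0,\infty)$ onto $(-\kappa a_v,\infty)$. For $y\in\mathbb R$, let $b_v(y)>0$ be the preimage of $e^y$. The function $b_v$ is continuous and strictly increasing, and $b_v(\ln a_v)=a_v$. Equation \eqref{coll} with $g^n=e^{\alpha\cdot\varphi}$ says that $f^n_+=b_v(\alpha\cdot\varphi)$. Equation \eqref{cons} then says that $\alpha$ is a critical point of
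\[
J(\alpha)=\sum_{v\in\cV}w_v\int_{\ln a_v}^{\alpha\cdot\varphi(v)}\big(b_v(y)-a_v\big)\,dy .
\]
As a function of its upper limit, each integral is nonnegative and strictly convex, and tends to $+\infty$ in both directions. The components of $\varphi$ are linearly independent, so $J$ is strictly convex and coercive. It therefore has exactly one critical point.
\end{proof}

Let $\mathcal H(f)=h^3\sum_x\av{f\ln f}$ be the discrete entropy.

\begin{thm}\label{thm:H}
For every $\kappa\ge0$, the vector $h^3\sum_xU^n(x)$ is independent of $n$, and
\[
\mathcal H(f_-^{n+1})+h^3\sum_x\av{(f^n_+-f^n_-)\ln\frac{g^n}{f^n}}\le\mathcal H(f^n_-).
\]
The second term on the left is nonnegative.
\end{thm}

\begin{proof}
Step \eqref{stream} is a permutation in $x$ for each $v$, so it preserves the total moments and $\mathcal H$. The collision preserves the moments by \eqref{cons}. Inequality \eqref{chain} with $A=B=1$ and conservation of mass give
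\[
\av{f^n_+\ln f^n_+-f^n_-\ln f^n_-}\le\av{(f^n_+-f^n_-)\ln f^n}.
\]
By \eqref{cons} we may subtract $\ln g^n$ from $\ln f^n$ on the right. This gives the stated inequality. The sign of the second term follows from \eqref{coll}.
\end{proof}

\begin{rem}
We can write $\ln\Lambda(a,b)=\frac{b\ln b-a\ln a}{b-a}-1+\varrho$. The term $\varrho$ is $O(s^2)$, behaves like $\ln b$ as $b\to0$, and has the sign of $b-a$ by \eqref{chain}. This is the structure used in \cite{LWWYZ}, with a different $\varrho$. Our choice makes \eqref{chain} a one-sided version of the identity
\[
\tfrac{d}{dt}R(f|F)=\dot f\ln(f/F)-\dot F(f/F-1).
\]
A Taylor expansion alone would leave a quadratic remainder with a coefficient of size $|\ln(B/A)|$. In our application this coefficient is of order $\tau|v|^3$, which is too large for a Gronwall argument.
\end{rem}

\section{Uniform convergence analysis}\label{sec:conv}

Fix an integer $m\ge7$. The initial data $F_0=F_0^\ve$ for \eqref{bgk} are assumed to be \emph{well prepared} in the following sense.

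\begin{itemize}
\item[(P)] $F_0$ is smooth and positive, its moments lie in a compact set $\mathcal K_0\subset\mathcal O$, and $F_0\le Ce^{-\theta_0|v|^2}$ with $\theta_0>0$. For each derivative $\partial^\alpha$ in $(t,x,v)$,
\[
|\partial^\alpha F|\le C_\alpha(1+|v|)^{k_\alpha}F_0\quad\text{at }t=0,
\]
where time derivatives are computed from \eqref{bgk}. The set $\mathcal K_0$, the constants $C,\theta_0$, and the constants $C_\alpha,k_\alpha$ with $|\alpha|\le m+3$ are independent of $\ve$.
\end{itemize}

This condition excludes an initial layer. It imposes no smallness on the macroscopic fields; see Remark~\ref{rem:data}. The error estimate holds on any interval $[0,T]$ on which, uniformly in $\ve$,
\begin{equation}\label{reg}
U\ \text{stays in a compact subset of }\mathcal O,\qquad\|U\|_{C^{m+1}([0,T]\times\T^3)}\le C .
\end{equation}
Such an interval always exists, as we show in Appendix~\ref{app:reg}.

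\begin{prop}\label{prop:reg}
Under {\rm(P)} there is $T_0>0$, independent of $\ve\in(0,1]$, such that \eqref{bgk} has a smooth solution satisfying \eqref{reg} with $T=T_0$.
\end{prop}

\begin{thm}\label{thm:bgk}
Let $0\le\ve\le1$, and let $F$ be a solution of \eqref{bgk} satisfying \eqref{reg}. If $\ve>0$, assume {\rm(P)}. Use the lattice {\rm(K)} with
\[
C_1^{-1}\tau^{2/m}\le\Delta v\le C_1\tau^{2/m},\qquad L=\ln(1/\tau),\qquad f^0_-=\Big(F-\frac\tau2DF\Big)\Big|_{t=0},
\]
where $C_1\ge1$ is fixed. There are $\tau_0>0$ and $C$, independent of $\ve$, such that for $\tau\le\tau_0$ we have $f^0_->0$ and
\begin{equation}\label{main1}
\Big\|\av{(1+|v|^2)\,|f^n-F(t_n)|}\Big\|_h+\|U^n-U(t_n)\|_h\le C\tau^2\qquad\text{for all }t_n\le T .
\end{equation}
\end{thm}

The mesh does not depend on $\ve$. The spatial step $h$ is of order $\tau^{1+2/m}$, and there are $O(\tau^{-2/m}\ln(1/\tau))$ velocities in each direction. For large $m$ this is close to linear refinement.

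\begin{thm}\label{thm:ns}
Let $0\le\nu\le1$, and let $(u,p)$ be a smooth solution on $[0,T]\times\T^3$ of
\[
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\nabla\cdot u=0,\qquad\int p\,dx=0,
\]
whose derivatives of each order are bounded independently of $\nu$. Use the lattice {\rm(L)} with
\[
f^0_-=\exp\Big(3h\,\xi\cdot u+h^2\big(3p-\tfrac32|u|^2\big)-3\big(\kappa+\tfrac12\big)h^2(\xi\cdot\nabla)(\xi\cdot u)\Big)\Big|_{t=0}.
\]
There are $h_0>0$ and $C$, independent of $\nu$, such that for $h\le h_0$ and $t_n\le T$,
\begin{equation}\label{main2}
\Big\|\frac{\av{\xi f^n_-}}{h}-u(t_n)\Big\|_h\le Ch^2,\qquad\Big\|\frac{\av{f^n_-}-1}{3h^2}-p(t_n)\Big\|_h\le Ch .
\end{equation}
\end{thm}

It is classical that smooth initial data give such solutions on a time interval independent of $\nu$; see \cite[Chapter 3]{MB}. No bound on the cell Reynolds number is required.

We prove the two theorems together. Constants are independent of $\tau,h,\ve,\nu,n$ and $x$, and $\tau$ is taken sufficiently small. For a grid function $q=q^n(x,v)$ we write $q'=q^{n+1}(x+\tau v,v)$. We set
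\[
\eta=\tau^2\ \text{ in case (K)},\qquad\eta=h^3\ \text{ in case (L)}.
\]
In both cases $\tau^2\le\eta\le\tau$ and $(1+\kappa)\tau\le C$.

\subsection{Higher order consistency analysis}

The next proposition contains everything that we need to know about the exact solutions. It is proved in Appendix~\ref{app:cons}.

\begin{prop}\label{prop:cons}
Under the assumptions of either theorem, there are grid functions $F^n>0$ and $G^n$, and a weight $\omega(v)\ge\max(1,|\varphi|)$, with the following properties.
\begin{enumerate}
\item $M:=F+\kappa G$ is an equilibrium at each $(t_n,x)$, and
\begin{gather}
|G|\le\tau\omega F,\qquad|G'-G|\le\eta\,\omega F,\qquad\big|F'-F-\tfrac12(G+G')\big|\le\tau\eta\,\omega F,\label{c1}\\
|\av{G\varphi}|\le C\tau\eta,\qquad\big|f^0_--F^0+\tfrac12G^0\big|\le\eta\,\omega F^0.\label{c2}
\end{gather}
\item There are $\theta_1,c_0>0$ and a set $\cV_0\subset\cV$ such that, for all vectors $\beta$,
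\begin{equation}\label{c3}
\av{\omega^6e^{\theta_1|\varphi|}F}\le C,\qquad M\ge c_0\text{ and }|\varphi|\le C\text{ on }\cV_0,\qquad\sum_{v\in\cV_0}w_v(\beta\cdot\varphi)^2\ge c_0|\beta|^2 .
\end{equation}
\item With $\omega_*=\max_\cV\omega$, we have $\tau\omega_*^3\to0$ and $\eta\,\omega_*h^{-3/2}\to0$ as $\tau\to0$.
\item In case {\rm(K)}, $F^n=F(t_n)$, $\omega\ge1+|v|^2$ and $\av{F\varphi}=U+O(\tau^2)$. In case {\rm(L)}, $\av F=1+3h^2p+O(h^4)$ and $\av{\xi F}=hu+O(h^3)$.
\end{enumerate}
\end{prop}

The obvious candidates for the pre- and post-collision states are $F\mp G/2$. They leave a residual $O(\tau^2)$ in \eqref{coll}, and division by $\kappa$ would make this residual unbounded. We correct them so that \eqref{coll} holds exactly.

The map $\sigma\mapsto e^{\lambda(\sigma)}(1-e^{-\sigma})$ is $C^{1,1}$ near $0$, vanishes at $0$, and has slope $1$ there. Let $\sigma(y)$ be its local inverse. Since $y:=G/F$ satisfies $|y|\le\tau\omega_*\to0$, we may define
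\[
F_+=Fe^{\lambda(\sigma(y))},\qquad F_-=F_+e^{-\sigma(y)} .
\]
Then $|\ln(F_+/F_-)|\le\frac1{10}$, $\frac12F\le F_\pm\le2F$, and
\begin{equation}\label{corr}
\Lambda(F_-,F_+)=F,\qquad F_+-F_-=G,\qquad F_\pm=F\pm\tfrac12G+F\gamma(y).
\end{equation}
Here $\gamma(y)=e^{\lambda(\sigma(y))}-1-y/2$ is $C^{1,1}$, and it vanishes at $0$ together with its derivative.

The correction does not spoil the streaming step. By \eqref{c1} we have $|F'-F|\le3\tau\omega F$, and therefore
\[
|y'-y|\le C(\eta\omega+\tau^2\omega^2)\le C\eta\omega^2 .
\]
It follows that
\[
|F'\gamma(y')-F\gamma(y)|\le C\tau^2\omega^2|F'-F|+C\tau\omega F|y'-y|\le C\tau\eta\,\omega^3F .
\]
Combining this with \eqref{corr} and the last bound in \eqref{c1}, we obtain
\begin{equation}\label{zeta}
F_-'=F_+e^{\zeta},\qquad|\zeta|\le C\tau\eta\,\omega^3 .
\end{equation}

\subsection{A rough error estimate}

Define the local and global errors
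\[
H^n_\pm(x)=\av{R(f^n_\pm|F^n_\pm)},\qquad\cE^n_\pm=h^3\sum_xH^n_\pm(x).
\]
By \eqref{c2} and \eqref{corr}, $|f^0_--F^0_-|\le C\eta\omega^2F^0$. Hence $\cE^0_-\le C\eta^2$ by \eqref{c3}. We argue by induction, under the a-priori assumption
\begin{equation}\label{apriori}
\cE^n_-\le\eta\,h^{3/2}\omega_*^{-1}.
\end{equation}
It holds for $n=0$ by part 3 of Proposition~\ref{prop:cons}. It implies that $\omega_*^2H^n_-(x)\le\eta\,\omega_*h^{-3/2}\to0$, uniformly in $x$. Lemma~\ref{lem:pinsker} then gives
\begin{equation}\label{pins}
\av{\omega|f^n_--F^n_-|}\le C\,(H^n_-)^{1/2}.
\end{equation}

Fix $n$ and $x$, and drop them from the notation. Both $g$ and $M$ are equilibria, so
\[
g=Me^\psi,\qquad\psi=\beta\cdot\varphi,
\]
for some vector $\beta$. The rough estimate bounds this implicitly defined vector by the error before the collision.

\begin{prop}\label{prop:rough}
Under \eqref{apriori}, $|\beta|\le C(H_-^{1/2}+\eta)\le\theta_1$.
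\end{prop}

\begin{proof}
By the mean value theorem and Lemma~\ref{lem:mean}, for each $v$ there are $a_-\in[0,2]$ and $a_+\in[\frac13,2]$ with
\[
f-F=a_-(f_--F_-)+a_+(f_+-F_+).
\]
Subtracting $M=F+\kappa G$ from $g=f+\kappa(f_+-f_-)$, we get
\[
M(e^\psi-1)=(a_-+a_+)(f_--F_-)+(a_++\kappa)(f_+-f_--G).
\]
Multiply by $\psi\,(1+\kappa)/(a_++\kappa)$ and apply $\av{\cdot}$. The factor $(1+\kappa)/(a_++\kappa)$ lies in $[\frac12,3]$, and $\av{(f_+-f_-)\psi}=0$ by \eqref{cons}. Using \eqref{pins} and \eqref{c2}, we find
\[
\tfrac12\av{M(e^\psi-1)\psi}\le12|\beta|\av{\omega|f_--F_-|}+(1+\kappa)|\beta|\,|\av{G\varphi}|\le C|\beta|\,(H_-^{1/2}+\eta).
\]
Since $(e^\psi-1)\psi\ge\psi^2/(1+|\psi|)$, \eqref{c3} bounds the left side from below by $C^{-1}|\beta|^2/(1+|\beta|)$. Thus $|\beta|/(1+|\beta|)\le C(H_-^{1/2}+\eta)$. The right side tends to zero with $\tau$, and the claim follows.
\end{proof}

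\subsection{A refined error estimate}

We first show that the stiff part of the collision has a sign. No smallness is needed for this.

\begin{lem}\label{lem:stiff}
For every $\kappa\ge0$, we have $H_+-H_-\le-\av{G(e^\psi-1)}$.
\end{lem}

\begin{proof}
Write $f/F=e^\psi q$. Apply \eqref{chain} with $(a,b,A,B)=(f_-,f_+,F_-,F_+)$. By \eqref{corr} and $\av{(f_+-f_-)\psi}=0$,
\[
H_+-H_-\le\av{(f_+-f_-)\ln q-Ge^\psi(q-1)}-\av{G(e^\psi-1)} .
\]
If $\kappa=0$, then $f=g$ and $F=M$. Hence $q=1$ and the first bracket vanishes. If $\kappa>0$, then $f_+-f_-=\kappa^{-1}e^\psi(M-qF)$ and $G=\kappa^{-1}(M-F)$. The expression in the first bracket is therefore
\[
-\frac{e^\psi}{\kappa}\Big(M\,(q-1-\ln q)+F\,(q\ln q-q+1)\Big)\le0 .\qedhere
\]
\end{proof}

Split $e^\psi-1$ into $\psi$ and a remainder bounded by $|\beta|^2|\varphi|^2e^{|\beta||\varphi|}$. By \eqref{c1}--\eqref{c3} and Proposition~\ref{prop:rough},
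\begin{equation}\label{refined1}
H_+-H_-\le C\tau\eta|\beta|+\tau|\beta|^2\av{\omega^3e^{\theta_1|\varphi|}F}\le C\tau(H_-+\eta^2).
\end{equation}

We turn to the streaming step. We shift the summation variable by $\tau v$ and use \eqref{stream} and \eqref{zeta}. This gives
\[
\cE_-^{n+1}=h^3\sum_x\av{R(f^n_+|F^n_+e^\zeta)}=\cE^n_++h^3\sum_x\av{F^n_+(e^\zeta-1-\zeta)-(f^n_+-F^n_+)\zeta}.
\]
Apply Lemma~\ref{lem:pinsker} with $\varpi=\omega^3$, together with \eqref{c3} and $\eta\omega_*^3\le1$. We obtain
\begin{equation}\label{refined2}
\cE_-^{n+1}\le\cE^n_++C\tau^2\eta^2+C\tau\eta\Big((\cE^n_+)^{1/2}+\omega_*^3\cE^n_+\Big)\le(1+C\tau)\cE^n_++C\tau\eta^2 .
\end{equation}
Suppose that \eqref{apriori} holds up to step $n$, and that $t_{n+1}\le T$. Then \eqref{refined1}, \eqref{refined2} and the discrete Gronwall inequality yield
\begin{equation}\label{final}
\cE^{n+1}_-\le C\eta^2,
\end{equation}
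with $C$ independent of $n$.

\medskip
\noindent{\bf Recovery of the a-priori assumption \eqref{apriori}.}
Since $\eta\,\omega_*h^{-3/2}\to0$, estimate \eqref{final} implies \eqref{apriori} at step $n+1$, once $\tau$ is below a threshold independent of $n$, $\ve$ and $\nu$. This closes the induction. Hence $\cE^n_\pm\le C\eta^2$ for all $t_n\le T$.

By \eqref{refined1} we also have $\omega_*^2H^n_+\le C$, so \eqref{pins} holds for the post-collision state too. Lemma~\ref{lem:mean} gives $|f-F|\le2|f_--F_-|+2|f_+-F_+|$. Moreover, $\av{F_-\varphi}=\av{F\varphi}+O(\eta)$ by \eqref{c2} and \eqref{corr}. Consequently,
\[
\big\|\av{\omega|f^n-F^n|}\big\|_h+\big\|U^n-\av{F^n\varphi}\big\|_h\le C\eta .
\]
By part 4 of Proposition~\ref{prop:cons}, this is \eqref{main1} in case (K), and it implies \eqref{main2} in case (L). Theorems~\ref{thm:bgk} and \ref{thm:ns} are proved.\qed

\section{Concluding remarks}\label{sec:concl}

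The scheme \eqref{coll}--\eqref{stream} is uniquely solvable, positive, conservative and entropy stable for all parameters. It is second order accurate in $\tau$ for the BGK equation, uniformly in the Knudsen number. On the 27-velocity lattice it gives the incompressible velocity to second order in $h$, uniformly in the viscosity. Both estimates rest on the chain rule \eqref{chain}, which allows the stiff term to be discarded exactly as in the continuous problem.

The results concern smooth periodic solutions, well prepared data and a constant collision frequency. They also use exact streaming, which ties the three mesh sizes together. Initial layers, boundaries and the full Boltzmann collision operator are not covered, and no numerical experiments are reported.

\appendix

\section{Proof of Lemma~\ref{lem:mean}}\label{app:mean}

With $s=\ln(b/a)$, we have $\partial_a\Lambda=e^{s-\lambda(s)}\lambda'(s)$ and $\partial_b\Lambda=e^{-\lambda(s)}(1-\lambda'(s))$. Part 1 follows because $|\lambda|\le\frac14$, $0\le\lambda'\le\frac12$, and $\lambda'(s)=0$ for $|s|\ge1$.

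For part 2, set
\[
\sigma=\ln(B/A),\qquad\ell=\lambda(s)-\lambda(\sigma),\qquad d=s-\sigma-\ell,\qquad\chi(x)=e^x-1-x .
\]
Then $r=(b/B)e^{-\ell}=(a/A)e^{d}$. The left side of \eqref{chain} minus its right side equals
\[
b\ell+ad-b+a+r(B-A)=b\,\chi(-\ell)-a\,\chi(d).
\]
We must therefore show that $e^s\chi(-\ell)\le\chi(d)$. This is trivial if $s=\sigma$.

\emph{Case $s\le1$, $s\ne\sigma$.} The number $\vartheta=\ell/(s-\sigma)\ge0$ is the average of $\lambda'$ between $\sigma$ and $s$. Let $\bar s=\max(s,-1)$ and $\mu=\max(|\bar s|,|\sigma|)$. The average of $|t|$ between $\sigma$ and $\bar s$ is at least $\mu/4$. Replacing $\bar s$ by $s$ can only lower the average of $\lambda'$. Hence $\vartheta\le\frac12(1-\mu/4)$, and
\[
\frac{\ell}{d}=\frac{\vartheta}{1-\vartheta}\le\frac{1-\mu/4}{1+\mu/4}\le e^{-\mu/2}.
\]
Write $\chi(x)=x^2I(x)$, where $I(x)=\int_0^1(1-t)e^{tx}dt$. We have $I(x)\le e^{(x-y)_+}I(y)$ for all $x,y$. Take $x=-\ell$ and $y=d$, so that $x-y=\sigma-s$. Since $\max(s,\sigma)\le\mu$,
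\[
e^s\chi(-\ell)\le e^{\max(s,\sigma)}\,(\ell/d)^2\chi(d)\le e^{\max(s,\sigma)-\mu}\chi(d)\le\chi(d).
\]

\emph{Case $s>1$.} Now $\ell=\frac14-\lambda(\sigma)\in[0.2,0.3]$, so $\chi(-\ell)\le\ell^2/2\le0.045$. Also $d\ge s-0.35$. Both $\chi(x)$ and $e^{-x}\chi(x)$ increase for $x>0$. Therefore
\[
e^{-s}\chi(d)\ge e^{-s}\chi(s-0.35)\ge e^{-1}\chi(0.65)\ge\frac{0.65^2}{2e}>0.07 .
\]
This completes the proof.\qed

\section{Proof of Proposition~\ref{prop:reg}}\label{app:reg}

In this appendix $M=\cM(U)$. We begin with pointwise bounds.

\begin{lem}\label{lem:duhamel}
Let $F$ be a smooth solution on $[0,T]$ with data satisfying {\rm(P)}, and suppose that $U$ stays in a compact set $\mathcal K\subset\mathcal O$. Then $0<F\le Ce^{-\theta|v|^2}$, where $C$ and $\theta>0$ depend only on $\mathcal K$ and {\rm(P)}. If moreover $\|U\|_{C^{m+1}}\le K$, then
\begin{equation}\label{logbounds}
|\partial_v^\alpha D^jF|\le C(1+|v|)^kF\qquad\text{for }j+|\alpha|\le m+1,
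\end{equation}
where $C$ and $k$ may also depend on $K$ and $T$, but not on $\ve$.
\end{lem}

\begin{proof}
Applying $D^j$ to \eqref{bgk} and integrating along characteristics gives
\begin{equation}\label{duhamel}
D^jF(t,x,v)=e^{-t/\ve}D^jF(0,x-tv,v)+\int_0^t\frac{e^{-s/\ve}}{\ve}\,D^jM(t-s,x-sv,v)\,ds .
\end{equation}
For $j=0$, this expresses $F$ as an average of values of $F_0$ and $M$, which proves the first claim. Now differentiate \eqref{duhamel} in $v$. Each resulting derivative of $M$ is bounded by $C(1+|v|)^kM$, evaluated at the same point. By (P), the same is true of the initial term with $F_0$ in place of $M$. Formula \eqref{duhamel} with $j=0$ then gives \eqref{logbounds}.
\end{proof}

For fixed $\ve$, the moments of \eqref{duhamel} with $j=0$ form a Volterra equation for $U$. Its nonlinearity is Lipschitz on compact subsets of $\mathcal O$, so the contraction principle gives a local solution. Each derivative of $U$ satisfies a linear Volterra equation whose source involves only lower derivatives. The solution is therefore smooth, and it continues as long as $U$ stays in a compact subset of $\mathcal O$. As in Lemma~\ref{lem:duhamel}, each derivative of $F$ is bounded by a polynomial in $v$ times $F$, with constants that may depend on $\ve$. This justifies the calculations below.

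Let $N=m+3$, and let $\partial^\alpha$ be a derivative in $(t,x)$ with $1\le|\alpha|\le N$. Write
\[
\partial^\alpha M=M\psi_\alpha+Z_\alpha,\qquad M\psi_\alpha=\cM'(U)\,\partial^\alpha U,\qquad Y_\alpha=\partial^\alpha F-Z_\alpha .
\]
The function $\psi_\alpha$ is a linear combination of the components of $\varphi$, with coefficients $O(|\partial^\alpha U|)$. Each term of $Z_\alpha$ is $M$, times a polynomial in $v$ with coefficients smooth in $U$, times a product of at least two derivatives of $U$ of total order $|\alpha|$. Differentiating $\int\cM(U)\varphi\,dv=U$ shows that $\int Z_\alpha\varphi\,dv=0$. Hence
\begin{equation}\label{Y}
DY_\alpha=\frac1\ve(M\psi_\alpha-Y_\alpha)-DZ_\alpha,\qquad\int Y_\alpha\varphi\,dv=\int M\psi_\alpha\varphi\,dv=\partial^\alpha U .
\end{equation}
Drop the index $\alpha$ and put $X=Y/F$. We use the algebraic identity
\[
2(M\psi-Y)(X-\psi)-(M-F)X^2=-(M+F)(X-\psi)^2-(M-F)\psi^2 .
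\]
By \eqref{Y}, $\int(M\psi-Y)\psi\,dv=0$. Since also $M-F=\ve DF$, we obtain
\begin{equation}\label{energy}
\frac{d}{dt}\iint\frac{Y^2}{F}=\iint\Big(\frac{2(M\psi-Y)X-(M-F)X^2}{\ve}-2X\,DZ\Big)\le\iint\Big(|DF|\psi^2+\frac{Y^2}{F}+\frac{|DZ|^2}{F}\Big).
\end{equation}

Let $\mathcal N(t)=\sum_\alpha\iint Y_\alpha^2/F$. Condition (P) bounds $\partial^\alpha U$ at $t=0$, and it gives $M=F+\ve DF\le C(1+|v|)^kF$ there. Thus $\mathcal N(0)\le N_0$, with $N_0$ independent of $\ve$. Fix a compact neighborhood $\mathcal K\subset\mathcal O$ of $\mathcal K_0$. Consider the maximal time interval in $[0,1]$ on which $U\in\mathcal K$ and $\mathcal N\le N_0+1$.

On this interval, \eqref{Y} and the Gaussian bound on $F$ give $\|\partial^\alpha U\|_{L^2}^2\le C\mathcal N$. By the embedding $H^2(\T^3)\subset L^\infty$, the function $U$ is bounded in $C^{N-2}=C^{m+1}$. Lemma~\ref{lem:duhamel} then yields
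\[
|DF|+M\le C(1+|v|)^kF .
\]
Each product of derivatives of $U$ in $DZ_\alpha$ has factors of order at most $N$, and total order at most $N+1$. All factors except one have order at most $(N+1)/2\le N-2$. The product is therefore bounded in $L^2(\T^3)$, and the right side of \eqref{energy} is bounded uniformly in $\ve$.

We have shown that $\frac{d}{dt}\mathcal N\le C$ and $|\partial_tU|\le C$ on the maximal interval. It therefore contains some $[0,T_0]$ with $T_0>0$ independent of $\ve$, and \eqref{reg} holds there.\qed

\begin{rem}\label{rem:data}
For small $\ve$, data satisfying (P) exist with any prescribed smooth moments $U_0:\T^3\to\mathcal O$. Truncate Hilbert's expansion (see \cite{Caflisch}) at order $N$, choosing correctors whose moments vanish at $t=0$. Its initial value is $\cM(U_0)(1+\sum_{j=1}^N\ve^jp_j)$, where the $p_j$ are polynomials in $v$. Add $\ve^N\cM(U_0)\Pi$, where $\Pi$ is $|v|^{2J}$ minus its projection onto the collision invariants in $L^2(\cM(U_0)dv)$. For large $J$ and small $\ve$, the sum $F_0$ is at least $\frac12\cM(U_0)$. Each use of \eqref{bgk} costs one power of $\ve$. So, for $j\le N$, the $j$th time derivative at $t=0$ differs from that of the expansion by $\ve^{N-j}\cM(U_0)$ times a polynomial with bounded coefficients. This gives (P).
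\end{rem}

\section{Proof of Proposition~\ref{prop:cons}}\label{app:cons}

\noindent{\bf The kinetic lattice.}
Let $F^n=F(t_n)$ and $G^n=\tau DF(t_n)$. Then $F+\kappa G=F+\ve DF=\cM(U)$, whose restriction to $\cV$ is an equilibrium. The Gaussian bound and \eqref{logbounds} hold by Lemma~\ref{lem:duhamel} if $\ve>0$. If $\ve=0$, they follow directly from $F=\cM(U)$.

Take $\omega=K(1+|v|)^k$ with $K$ and $k$ large. Then $\omega_*$ is bounded by a power of $\ln(1/\tau)$. Since $\eta h^{-3/2}\le C\tau^{1/2-3/m}$ and $m\ge7$, part 3 follows.

By \eqref{logbounds}, $F$ changes by at most a factor $2$ along a characteristic with $v\in\cV$ during one step. The three inequalities in \eqref{c1} now follow from \eqref{logbounds} with $j=1,2,3$. The last of them is the error bound for the trapezoidal rule. The second inequality in \eqref{c2} holds because its left side is zero. In particular, $f^0_-\ge(1-\tau\omega/2)F^0>0$.

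Let $q$ be a component of $\varphi\,DF$ or of $\varphi F$. Its $v$-derivatives up to order $m$ are bounded by $Ce^{-\theta|v|^2/2}$. Poisson summation, which applies since $m>3$, and the tail estimate give
\[
\Big|\av q-\int q\,dv\Big|\le C\big(\Delta v^m+e^{-\theta L^2/4}\big)\le C\tau^2 .
\]
As $\int\varphi\,DF\,dv=0$, this proves the first inequality in \eqref{c2} and also part 4.

The first bound in \eqref{c3} follows from the Gaussian bound when $\theta_1$ is small. For the remaining bounds, take $\cV_0=\{v\in\cV:|v|\le1\}$. There $\cM(U)$ is bounded below by \eqref{reg}. The discrete Gram matrix of $\varphi$ on $\cV_0$ converges to the positive definite matrix $\int_{|v|\le1}\varphi\otimes\varphi\,dv$.

\medskip
\noindent{\bf The 27-velocity lattice.}
The expansion below follows the standard asymptotic analysis of lattice Boltzmann schemes \cite{JKL}. The odd moments of the weights vanish, and
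\[
\av1=1,\qquad\av{\xi_i\xi_j}=\tfrac13\delta_{ij},\qquad\av{\xi_i\xi_j\xi_k\xi_l}=\tfrac19(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
Let $\mathcal D=h\,\xi\cdot\nabla+h^2\partial_t$ be the derivative along a characteristic, with time measured in steps. For a smooth field $u_2$ to be chosen, set
\begin{gather*}
M=\exp\Big(3h\,\xi\cdot(u+h^2u_2)+h^2\big(3p-\tfrac32|u|^2\big)\Big),\\
G=\mathcal DM-\kappa\mathcal D^2M+\big(\kappa^2-\tfrac1{12}\big)\mathcal D^3M,\qquad F=M-\kappa G .
\end{gather*}
Then $M$ is an equilibrium. We have $\mathcal D^jM=O(h^{j+1})$ for $j\ge1$, uniformly for $0\le\kappa\le3$. Hence
\[
G=O(h^2),\qquad G'-G=O(h^3),\qquad G=\mathcal DF-\tfrac1{12}\mathcal D^3F+O(h^5).
\]
Taylor's formula gives
\[
F'-F-\tfrac12\big(\mathcal DF+(\mathcal DF)'\big)=-\tfrac1{12}\mathcal D^3F+O(h^5).
\]
Together these show that $F'-F-\frac12(G+G')=O(h^5)$. Since $F=1+O(h)$, we obtain \eqref{c1} with $\omega$ a large constant. The initial bound in \eqref{c2} follows from $G=3h^2(\xi\cdot\nabla)(\xi\cdot u)+O(h^3)$.

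It remains to estimate $\av{G\varphi}$. The functions $M$ and $G$ are invariant under $(\xi,h)\mapsto(-\xi,-h)$. So $\av M$ and $\av G$ are even in $h$, while $\av{\xi M}$ and $\av{\xi G}$ are odd. From
\[
M=1+3h\,\xi\cdot u+h^2\big(3p+\tfrac92(\xi\cdot u)^2-\tfrac32|u|^2\big)+O(h^3)
\]
we get $\av M=1+3h^2p+O(h^4)$ and $\av{\xi M}=hu+O(h^3)$. We also get
\begin{align*}
\av{\xi G}&=h^3\Big(\partial_tu+\nabla\cdot(u\otimes u)+\nabla p-\frac\kappa3\big(\Delta u+2\nabla\nabla\cdot u\big)\Big)+O(h^5)=O(h^5),\\
\av G&=h^2\,\nabla\cdot u+h^4(\nabla\cdot u_2+S)+O(h^6),
\end{align*}
where $S$ is a polynomial in $\kappa$ and in $u$, $p$ and their derivatives.

The function $S$ has mean zero. Indeed, integration over $\T^3$ removes all terms of $\av G$ that contain a spatial derivative from $\mathcal D$. What remains is $O(h^6)$, because $\int\av M\,dx=1+O(h^4)$. We may thus take $u_2=-\nabla\Delta^{-1}S$, whose derivatives are bounded independently of $\nu$. With this choice $\av{G\varphi}=O(h^5)=O(\tau\eta)$, which completes \eqref{c2}.

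Part 4 follows from $\av{F\varphi}=\av{M\varphi}+O(h^5)$. Part 2 holds with $\cV_0=\cV$. Part 3 holds because $\omega$ is constant and $\eta h^{-3/2}=h^{3/2}$.\qed

\end{document}
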